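\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\TT}{\mathbf{T}}
\renewcommand\labelenumi{\rm (\roman{enumi})}

\newtheorem{mthm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\title[Uniform rationality of Fano varieties]{Uniform rationality of Fano threefolds and Mukai manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uniformly rational variety, Fano threefold, Mukai manifold, Sarkisov link}
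\subjclass{Primary 14M20, 14J45; Secondary 14E05, 14E30}

\begin{document}

\begin{abstract}
Gromov asked whether every smooth rational variety is covered by Zariski open subsets of the affine space. We give a positive answer for every member of the $88$ families of rational smooth Fano threefolds, and for every rational Mukai manifold of dimension at least $4$ and genus at least $4$. The same holds for smooth del Pezzo fibrations of degree at least $5$ over the line. In all these cases any finite set of points lies in a single chart.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}
All varieties are defined over $\CC$. A \emph{chart} on an $n$-dimensional variety $X$ is a Zariski open subset isomorphic to an open subset of $\A^n$. One says that $X$ is \emph{uniformly rational} if it is covered by charts. Gromov asked whether every smooth complete rational variety is uniformly rational, see \cite[p.~885]{Gro89} and \cite[Question~1.1]{BB14}.

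Uniform rationality is preserved by blowups with smooth centers \cite{Gro89,BHSV08,BB14}. It holds for smooth rational surfaces, smooth toric varieties, smooth rational cubic hypersurfaces, smooth intersections of two quadrics of dimension at least $2$, and smooth quadric surface fibrations over $\PP^1$ \cite{BB14}. Further examples with a torus action, among them several Fano threefolds, are given in \cite{APS14,LP19}. Every point of a Mukai fourfold of genus $10$ has a neighborhood which is the product of $\A^2$ and a surface \cite{PZ20}, so these fourfolds are uniformly rational too. For an arbitrary smooth rational variety, Banecki proved the weaker statement that it is locally a retract of an open subset of an affine space \cite{Ban24}.

These results leave the question open already for rational Fano threefolds, for instance for general prime Fano threefolds of genus $7$, $9$ and $10$. Here \emph{prime} means that $\Pic(X)=\ZZ K_X$, and the genus $g$ is defined by $-K_X^3=2g-2$. Our first theorem treats dimension three.

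\begin{mthm}\label{thm:three}
Let $X$ be a rational smooth Fano threefold which is not prime of genus $4$ or $6$. Then every finite subset of $X$ is contained in a chart. In particular, $X$ is uniformly rational.
\end{mthm}

The general member of each of the two excluded families is irrational. So the theorem applies to all smooth members of the $88$ families whose general member is rational. We know of no rational smooth member of the excluded families. For ordinary threefolds of genus $6$ there is none, according to \cite{CCK26}.

A \emph{Mukai manifold} of genus $g$ is a smooth projective $n$-fold $X$ with $\Pic(X)=\ZZ H$, where $H$ is ample, $-K_X=(n-2)H$ and $H^n=2g-2$.

\begin{mthm}\label{thm:mukai}
Let $X$ be a rational Mukai manifold of dimension $n\ge4$ and genus $g\ge4$. Then every finite subset of $X$ is contained in a chart.
\end{mthm}

Theorem~\ref{thm:mukai} covers all Mukai manifolds with $n\ge4$ and $g\ge7$, since these are rational, see \cite{KP20}. It also covers every rational smooth Gushel--Mukai fourfold and every rational smooth intersection of three quadrics in $\PP^7$. The rational members of these two families have not been classified, and the proof does not use any particular rational parametrization. We do not treat genus $2$ and $3$, where we know of no rational smooth example.

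The proof of Theorem~\ref{thm:three} depends on the following result. For quadric fibrations and a single point it is due to Bogomolov and B\"ohning \cite[Section~3]{BB14}.

\begin{mthm}\label{thm:dP}
Let $X$ be a smooth projective threefold of Picard number $2$, and let $X\to\PP^1$ be a morphism whose general fiber is a del Pezzo surface of degree at least $5$. Then every finite subset of $X$ is contained in a chart.
\end{mthm}

In dimension three we choose the center of a Sarkisov link so that the blowup and the flop do not affect the given points. A moving center is used in a similar way in \cite{PZ20} to put a given point into a cylinder. In higher dimensions we project $X$ from lines and conics, and then apply birational involutions. They move the given points off any prescribed subset of codimension two, and this turns out to be enough. Moving points by involutions is the method used for cubics and for intersections of two quadrics in \cite{Gro89,BB14}.

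Section~\ref{sec:charts} contains two general lemmas on charts. Theorems~\ref{thm:dP} and~\ref{thm:three} are proved in Sections~\ref{sec:dP} and~\ref{sec:three}, respectively. In Section~\ref{sec:proj} we reduce a Mukai manifold of genus $g\ne5$ to a possibly singular intersection of a quadric and a cubic. Section~\ref{sec:inv} deals with such intersections and with genus $5$, and completes the proof of Theorem~\ref{thm:mukai}.

\section{Charts through finite sets}\label{sec:charts}

\begin{defi}
A quasi-projective variety is \emph{strongly uniformly rational} if each of its finite subsets is contained in a chart.
\end{defi}

This property holds for $\PP^n$ and passes to open subsets. It also passes from a variety to the projectivization of any vector bundle on it, because a vector bundle on a quasi-projective variety is trivial near any finite set. The next lemma is the version for finite sets of Bogomolov's result on blowups, and we follow the proof in \cite[Proposition~2.6]{BB14}.

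\begin{lem}\label{lem:blowup}
Let $X$ be strongly uniformly rational, and let $\tilde X\to X$ be the blowup of a smooth closed subvariety $Z$. Then $\tilde X$ is strongly uniformly rational.
\end{lem}

\begin{proof}
We may suppose that $Z$ is irreducible of dimension $m\le n-2$, where $n=\dim X$. Let $\tilde S\subset\tilde X$ be finite, with image $S\subset X$. Passing to a chart, we may suppose that $X$ is open in $\A^n$ and still meets $Z$. Let $\bar Z$ be the closure of $Z$ in $\A^n$.

Take a general linear projection $p\colon\A^n\to\A^{m+1}$. Its kernel $K$ has dimension $k=n-m-1$, so $\PP(K)\subset\PP^{n-1}$ misses any prescribed subvariety of dimension at most $m$. We apply this to the part of $\bar Z$ at infinity, to the projections of $\bar Z$ from the points of $S$, and to the tangent directions of $Z$ at the points of $S\cap Z$. This gives the first two of the following conditions. The third holds because $k$ is smaller than the codimension of $Z$.
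\begin{enumerate}
\item The restriction $p|_{\bar Z}$ is finite.
\item For $s\in S$ the scheme $\bar Z\cap p^{-1}(p(s))$ is the reduced point $s$ if $s\in Z$, and is empty otherwise.
\item If $\tilde s\in\tilde S$ lies over $s\in Z$, then the normal direction given by $\tilde s$ is not contained in $(T_sZ\oplus K)/T_sZ$.
\end{enumerate}
By (i) and (ii), there is an affine neighborhood $V$ of $p(S)$ over which $p|_{\bar Z}$ is a closed embedding onto a hypersurface $\{f=0\}$. Hence over $V$ the variety $\bar Z$ is the graph of a morphism $\{f=0\}\to K$. Extend this morphism to $V$ and subtract it from the fiber coordinates. We obtain coordinates $y_1,\dots,y_k$ on the fibers of $p^{-1}(V)\cong V\times\A^k$ in which $\bar Z$ has ideal $(f,y_1,\dots,y_k)$.

The open part of the blowup on which $f$ generates this ideal is isomorphic to $V\times\A^k$, with fiber coordinates $y_i/f$. By (iii) it contains the points of $\tilde S$ lying over $Z$. By (ii) it contains the other points of $\tilde S$. Its intersection with $\tilde X$ is the required chart.
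\end{proof}

\begin{lem}\label{lem:big}
Every normal rational projective variety $Y$ contains a strongly uniformly rational open subset $Y^\circ$ whose complement has codimension at least $2$.
\end{lem}

\begin{proof}
By Hironaka's theorem there is a birational morphism $W\to Y$, where $W$ is obtained from $\PP^n$ by blowups with smooth centers. Since $Y$ is normal, this morphism is an isomorphism over the complement $Y^\circ$ of a closed subset of codimension at least $2$. Now apply Lemma~\ref{lem:blowup} to $W$.
\end{proof}

\begin{rem}
For $n\ge2$ the group $\Aut(\A^n)$ is $m$-transitive for every $m$. Hence, on each variety of Theorems~\ref{thm:three}--\ref{thm:dP}, any $m$-tuple of distinct points is sent to any other one by a birational automorphism which is an isomorphism near these points.
\end{rem}

\section{Del Pezzo fibrations}\label{sec:dP}

In this paper a \emph{del Pezzo fibration of degree $d$} is a morphism $X\to\PP^1$ from a smooth projective threefold with $\rho(X)=2$ whose general fiber is a del Pezzo surface of degree $d$. Then $-K_X$ is relatively ample, and the generic fiber has Picard number $1$ over $\CC(\PP^1)$.

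\begin{thm}[{\cite[Theorems~3.3 and~3.5]{Mor82}, \cite{HW81,Rei94}}]\label{thm:mori}$\,$
\begin{enumerate}
\item A birational contraction of a $K$-negative extremal ray on a smooth projective threefold contracts a divisor. If the image of this divisor is a curve, then the contraction is the blowup of a smooth curve in a smooth threefold.
\item The fibers of a del Pezzo fibration are integral, and $d\ne7$. If $d=8$, then the general fiber is $\PP^1\times\PP^1$. If $d=9$, then $X$ is the projectivization of a vector bundle on $\PP^1$.
\item If $d\ge3$, then $-K_X$ is relatively very ample and embeds each fiber as a nondegenerate surface in $\PP^d$.
\end{enumerate}
\end{thm}

\begin{lem}[{see \cite{CTG04}}]\label{lem:WA}
A del Pezzo fibration of degree $d\ge5$ has a section through any finite set of points which lie on distinct fibers and are smooth points of these fibers.
\end{lem}

Indeed, the generic fiber is rational over $\CC(\PP^1)$, so it satisfies weak approximation. By Hensel's lemma a formal section passes through each of the given points.

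\begin{lem}\label{lem:second}
Let $W\to\PP^1$ be a morphism from a smooth projective threefold with $\rho(W)=3$. Assume that its generic fiber $G$ is a del Pezzo surface of Picard number $2$. Let $\varphi$ be the contraction of a $K$-negative extremal ray of $W$ over $\PP^1$. Then $\varphi$ induces one of the two extremal contractions of $G$. If the latter is birational onto a surface of degree $d'$, then $\varphi$ is the blowup of a smooth curve in a del Pezzo fibration of degree $d'$.
\end{lem}

\begin{proof}
The restriction $N^1(W/\PP^1)\to N^1(G)$ is a surjection of two-dimensional spaces, hence an isomorphism. It follows that all fibers of $W\to\PP^1$ are irreducible. So $\varphi$ does not contract a divisor birationally inside a fiber. By Theorem~\ref{thm:mori}(i), $\varphi$ is therefore nontrivial on $G$, and its supporting divisor spans an edge of the nef cone of $G$.

In the birational case the exceptional divisor is mapped onto a curve dominating $\PP^1$. The last assertion now follows from Theorem~\ref{thm:mori}(i).
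\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dP}]
We use descending induction on the degree $d$. For $d=9$ the assertion follows from Theorem~\ref{thm:mori}(ii). Let $d\in\{5,6,8\}$, and let $S\subset X$ be finite. Lines in the fibers are taken with respect to the anticanonical embedding.

No fiber $F\subset\PP^d$ is a cone. Indeed, the tangent space of $F$ at a vertex would have dimension $d$, while $F$ lies in a smooth threefold. So on each fiber $F$ meeting $S$ we can choose a smooth point outside $S$ which is not joined to a point of $S$ by a line in $F$. On one further smooth fiber we choose a point lying on no line. Let $B$ be a section through all the chosen points, see Lemma~\ref{lem:WA}.

Let $\sigma\colon\tilde X\to X$ be the blowup of $B$, with exceptional divisor $E$. The divisor $-K_{\tilde X}=-\sigma^*K_X-E$ is relatively base point free, and it defines the fiberwise projection from $B$. The curves in fibers on which it has degree zero are the proper transforms of the lines meeting $B$. Each fiber contains finitely many such lines, because it is not a cone. Containing such a line is a closed condition, and one fiber contains none. Hence there are finitely many of these lines in all, and by construction they miss $S$. In particular, the generic fiber $G$ of $\tilde X\to\PP^1$ is a del Pezzo surface of degree $d-1$ and Picard number $2$.

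If there are no such lines, put $W=\tilde X$. Then $-K_W$ is relatively ample, and we let $\varphi$ be the extremal contraction over $\PP^1$ other than $\sigma$. Otherwise, let $\tilde X\dashrightarrow W$ be the flop of these curves over $\PP^1$. The threefold $W$ is smooth and projective \cite{Kol89}, and $-K_W$ is relatively nef. We let $\varphi$ be the contraction of the $K$-negative ray of its relative Mori cone.

In both cases, the supporting divisors of $\sigma$ and $\varphi$ lie on opposite sides of $-K_G$ in the plane $N^1(G)$. By Lemma~\ref{lem:second}, $\varphi$ induces the extremal contraction of $G$ different from $\sigma$. To identify it, consider the following curves through the point $B$ on the geometric generic fiber of $X$:
\begin{itemize}
\item the five conics, if $d=5$;
\item the three conics, if $d=6$;
\item the two rulings, if $d=8$.
\end{itemize}
They are smooth, and their proper transforms form a Galois invariant set of disjoint $(-1)$-curves. Contracting this set gives the second extremal contraction of $G$. Its target has degree $9$, $8$ and $9$, respectively.

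By Lemma~\ref{lem:second}, $W$ is the blowup of a smooth curve in a del Pezzo fibration of degree larger than $d$. So $W$ is strongly uniformly rational, by the induction hypothesis and Lemma~\ref{lem:blowup}. The map $X\dashrightarrow W$ is an open embedding near $S$. Hence $S$ lies in a chart.
\end{proof}

\section{Fano threefolds}\label{sec:three}

\subsection*{Picard number one}
Let $V_d$ denote a smooth Fano threefold of Picard number one, index $2$ and degree $d$. Every $V_1$, $V_2$, $V_3$ and every prime Fano threefold of genus $2$, $3$, $5$ or $8$ is irrational, see \cite[\S12.2]{IP99}, \cite{Voi88} and \cite{Gri04}. So we have to consider $\PP^3$, the quadric $Q^3$, the threefolds $V_4$ and $V_5$, and the prime Fano threefolds of genus $7$, $9$, $10$ and $12$. For the latter we use the double projection from a line.

\begin{thm}[{\cite{Isk89}; see also \cite[\S\S4.2--4.3]{IP99} and \cite{KP19}}]\label{thm:double}
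Let $X$ be a smooth prime Fano threefold of genus $g\in\{7,9,10,12\}$.
\begin{enumerate}
\item There are infinitely many lines on $X$, and each of them meets only finitely many others.
\item Let $\ell\subset X$ be a line. The blowup of $X$ along $\ell$ is connected by a flop to a smooth projective threefold $W$ with $\rho(W)=2$. Each flopping curve lies over $\ell$ or is the proper transform of a line meeting $\ell$.
\item If $g=7$, then $W$ is a del Pezzo fibration of degree $5$. If $g=9$, $10$ or $12$, then $W$ is the blowup of a smooth curve in $\PP^3$, $Q^3$ or $V_5$, respectively.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:rank1}
Theorem~\ref{thm:three} holds if $\rho(X)=1$.
\end{prop}

\begin{proof}
The case $X=\PP^3$ is clear. Fix a finite set $S\subset X$. In each of the other cases we find a birational map from $X$ to a strongly uniformly rational threefold which is an open embedding near $S$.

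Let $X$ be $Q^3$ or $V_5$. The base curve of a general pencil of hyperplane sections is smooth and misses $S$. Its blowup is a del Pezzo fibration of degree $8$ or $5$, so Theorem~\ref{thm:dP} applies.

Let $X=V_4$. It is covered by lines, so a general line is free and misses $S$. The blowup of this line is also the blowup of $\PP^3$ along a smooth curve of degree $5$ and genus $2$ \cite[\S3.4]{IP99}. So Lemma~\ref{lem:blowup} applies.

Let $X$ be prime of genus $7$, $9$, $10$ or $12$. By Theorem~\ref{thm:double}(i), finitely many lines pass through the points of $S$, and finitely many lines meet these. Choose a line $\ell$ outside both finite sets. Then neither $\ell$ nor a line meeting $\ell$ passes through a point of $S$. Hence the map $X\dashrightarrow W$ of Theorem~\ref{thm:double}(ii) is an open embedding near $S$. For $g=7$ the threefold $W$ is strongly uniformly rational by Theorem~\ref{thm:dP}. For $g\ge9$ this follows from the preceding cases and Lemma~\ref{lem:blowup}.
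\end{proof}

\subsection*{Higher Picard number}
A smooth Fano threefold is \emph{primitive} if it is not the blowup of a smooth Fano threefold along a smooth curve.

\begin{thm}[{\cite{MM83}; see also \cite[Chapters~7 and~12]{IP99}}]\label{thm:MM}
No blowup of a prime Fano threefold along a smooth curve is Fano. A primitive Fano threefold with $\rho\ge2$ is one of the following:
\begin{enumerate}
\item the projectivization of a vector bundle on $\PP^2$ or $\PP^1\times\PP^1$;
\item a double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,2)$, with $\rho=2$;
\item a conic bundle over $\PP^1\times\PP^1$ with discriminant of bidegree $(2,5)$, with $\rho=3$;
\item a standard conic bundle over $\PP^2$ with discriminant of degree $6$ or $8$, or over $\PP^1\times\PP^1$ with discriminant of bidegree $(4,4)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:blowup}, Proposition~\ref{prop:rank1} and the first assertion of Theorem~\ref{thm:MM}, we may assume that $X$ is primitive with $\rho(X)\ge2$. The threefolds in (iv) are irrational \cite{Bea77,Sho83}. In case (i) the assertion is clear. In case (ii) the projection to $\PP^1$ is a del Pezzo fibration of degree $8$.

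In case (iii), compose the conic bundle with the projection $\PP^1\times\PP^1\to\PP^1$ whose fibers meet the discriminant twice. The generic fiber $G$ of the resulting morphism $X\to\PP^1$ is a del Pezzo surface of degree $6$ with a conic bundle structure. Since $\rho(X)=3$, its Picard number is $2$.

Four of the six geometric $(-1)$-curves of $G$ lie in the singular conics. The other two are disjoint and form a Galois invariant pair. So the second extremal contraction of $G$ is birational onto a surface of degree $8$. As $X$ is Fano, Lemma~\ref{lem:second} shows that $X$ is the blowup of a smooth curve in a del Pezzo fibration of degree $8$. We conclude by Theorem~\ref{thm:dP} and Lemma~\ref{lem:blowup}.
\end{proof}

\section{Projections of Mukai manifolds}\label{sec:proj}

From now on $X$ is a Mukai manifold of dimension $n\ge4$ and genus $g\ge4$, and $S\subset X$ is a finite set. Rationality of $X$ is not needed in this section. We write $\TT_pY$ for the embedded tangent space of a projective variety $Y$, and $\langle\,\cdot\,\rangle$ for the linear span.

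\begin{sit}\label{sit:mukai}
By \cite{Muk89,Mel99,BKM25}, $H$ embeds $X$ in $\PP^{n+g-2}$, and $g\le10$. For $g=4$ and $5$, $X$ is a complete intersection of type $(2,3)$ and $(2,2,2)$, respectively. For $g=6$ it is a section of the cone over $\operatorname{Gr}(2,5)$ by a quadric and hyperplanes. For $g\ge7$ it is a linear section of a homogeneous Mukai manifold.

In each case, counting equations shows that the lines through any point of $X$ form a nonempty scheme of dimension at least $n-4$. We fix a component of the Hilbert scheme of lines whose members cover $X$. A \emph{general line} is a general member of this component. It is free.

We shall repeatedly use two facts.
\begin{enumerate}
\item A general deformation of a free rational curve misses any prescribed closed subset of codimension at least $2$ \cite[II.3.7]{Kol96}.
\item Every member of $|H|$ is integral, because $\Pic(X)=\ZZ H$. Hence two distinct members have no common component.
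\end{enumerate}
\end{sit}

Let $\tilde X\to X$ be the blowup of a disjoint union of smooth curves, possibly empty, with exceptional divisor $E$. Put $L=H-E$. Then $-K_{\tilde X}=(n-2)L$. The following lemma adapts Iskovskikh's argument for threefolds, cf.~\cite[\S\S4.1 and~4.3]{IP99}.

\begin{lem}\label{lem:petri}
Suppose that $|L|$ is base point free and $L^n=2h-2$ with $h\ge4$. Then $|L|$ defines a birational morphism $\phi$ onto a projectively normal, arithmetically Cohen--Macaulay variety $Y\subset\PP^{n+h-2}$. If $h\ge5$, then the ideal of $Y$ is generated by quadrics. If $h=4$, then $Y$ is a complete intersection of a quadric and a cubic.
\end{lem}

\begin{proof}
Let $C$ be the intersection of $n-1$ general members of $|L|$. This is a smooth curve of genus $h$ with $L|_C=K_C$. By the Kawamata--Viehweg theorem and Serre duality, $H^i(\tilde X,jL)=0$ for $0<i<n$ and all $j$. So the section ring of $L$ is Cohen--Macaulay, and its quotient by the $n-1$ equations of $C$ is the canonical ring of $C$. By the theorems of Noether and Petri, it remains to exclude two cases.

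Suppose that $C$ is hyperelliptic. Then $Y=\phi(\tilde X)$ has degree $h-1$, so it is a variety of minimal degree. We put $T=Y$.

Suppose that $h\ge5$ and $C$ is trigonal or a plane quintic. The quadrics through $Y$ restrict onto the quadrics through $C$, and the latter cut out an irreducible surface of degree $h-2$. So the intersection of the quadrics through $Y$ has a unique component $T$ of dimension at least $n-1$. It contains $Y$ and is a variety of dimension $n+1$ and minimal degree $h-2$.

In both cases $\deg T\ge3$. Hence $T$ is a rational normal scroll, possibly singular, or a cone over the Veronese surface \cite{EH87}. It carries a pencil of divisors without fixed components, each member of which spans a subspace of codimension at least $2$. Namely, one takes the rulings of the scroll, or the cones over a pencil of conics. As $Y$ is nondegenerate, this pencil defines a nonconstant rational function on $X$. A general fiber of this function is contained in two distinct members of $|H|$, contrary to \ref{sit:mukai}(ii).
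\end{proof}

\begin{defi}
A \emph{model of genus $h$} for $(X,S)$ consists of a morphism $\phi\colon\tilde X\to Y$ as in Lemma~\ref{lem:petri} and an open set $U\subset X$ such that:
\begin{itemize}
\item $U$ contains $S$ and is disjoint from the blown up curves;
\item $X\setminus U$ has codimension at least $2$;
\item the fiber of $\phi$ through any $p\in U$ is the single point $p$.
\end{itemize}
By Zariski's main theorem, $\phi$ identifies $U$ with an open subset of $Y$ over which it is an isomorphism.
\end{defi}

Taking $Y=U=X$ gives a model of genus $g$.

\begin{lem}\label{lem:small}
Let $(Y,U)$ be a model.
\begin{enumerate}
\item For every $p\in U$ one has $\dim(U\cap\TT_pY)\le n-2$.
\item Let $\Gamma\subset U$ be a complete irreducible curve through a general point of $U$. Then the union $J(\Gamma)$ of the lines on $Y$ meeting $\Gamma$ has dimension at most $n-2$.
\end{enumerate}
\end{lem}

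\begin{proof}
The space $\TT_pY$ has codimension $h-2\ge2$, so (i) follows from \ref{sit:mukai}(ii).

By (i), the lines on $Y$ through any $p\in U$ sweep out a set of dimension at most $n-2$. If $p$ is very general, their proper transforms on $\tilde X$ are free curves of anticanonical degree $n-2$. They depend on $n-4$ parameters, so they sweep out a set of dimension at most $n-3$. By semicontinuity this bound holds on a dense open subset of $U$, hence at all but finitely many points of $\Gamma$. This gives (ii).
\end{proof}

Let $\Gamma\subset U$ be a smooth rational curve of degree $e$. Its normal bundle has degree $(n-2)e-2$. If we blow it up and subtract the new exceptional divisor from $L$, we obtain a divisor $L'$ with
\begin{equation}\label{eq:degree}
L'^{\,n}=L^n-ne+\bigl((n-2)e-2\bigr)=L^n-2e-2.
\end{equation}

\begin{lem}\label{lem:line}
If $(X,S)$ has a model of genus $h\ge6$, then it has one of genus $h-2$.
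\end{lem}

\begin{proof}
By Lemma~\ref{lem:small}(i), a general line $\ell\subset X$ lies in $U$ and misses $\TT_sY$ for all $s\in S$. Hence $J(\ell)\cap S=\varnothing$. Blow up $\ell$. The system $|L'|$ is base point free and defines the projection of $Y$ from $\ell$. By \eqref{eq:degree} we have $L'^{\,n}=2(h-2)-2$.

Let $p\in U\setminus J(\ell)$. On the plane $\langle\ell,p\rangle$, every quadric through $Y$ is the product of the equation of $\ell$ and a linear form. The fiber through $p$ of the projection from the blowup of $Y$ lies in the common zero set $M$ of these forms. Since $Y$ is cut out by quadrics, $M\subset Y$. If $\dim M>0$, then $M$ contains a line through $p$ meeting $\ell$, which is impossible. So $M=\{p\}$. By Lemma~\ref{lem:small}(ii), the open set $U\setminus J(\ell)$ gives the required model.
\end{proof}

For odd genus we first project from a conic. This requires the following special case of the results of \cite{EGHP05}.

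\begin{lem}\label{lem:secant}
Let $g\ge7$. There is no plane on which the restrictions of the quadrics through $X$ span exactly a pencil of conics without a common component.
\end{lem}

\begin{proof}
By the Noether--Lefschetz theorem, a very general surface section of $X$ is a K3 surface with Picard group $\ZZ H$. So a general curve section is Brill--Noether general \cite{Laz86}, and its Clifford index is at least $3$. The syzygies between the quadrics through such a canonical curve are generated by linear ones \cite{Sch91}. The same is then true for $X$, which is arithmetically Cohen--Macaulay.

Suppose a plane as in the statement exists, and denote restriction to it by a bar. Choose a basis $q_1,\dots,q_m$ of the quadrics through $X$ such that $\bar q_1,\bar q_2$ are coprime and $\bar q_i=0$ for $i>2$. Any linear syzygy $\sum l_iq_i=0$ gives $\bar l_1\bar q_1+\bar l_2\bar q_2=0$, hence $\bar l_1=\bar l_2=0$. The syzygy $(q_2,-q_1,0,\dots,0)$ is a combination of linear ones. Therefore $\bar q_2=0$, a contradiction.
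\end{proof}

\begin{lem}\label{lem:conic}
If $g\ge7$, then $(X,S)$ has a model of genus $g-3$.
\end{lem}

\begin{proof}
A smooth threefold section of $X$ is a prime Fano threefold. It contains no plane, and a smooth conic passes through its general point \cite[\S4.5]{IP99}. So $X$ contains a free smooth conic whose plane is not contained in $X$. Let $\Gamma$ be a general deformation of it, and let $P=\langle\Gamma\rangle$. Then $\Gamma$ misses $X\cap\TT_sX$ for all $s\in S$, so $J(\Gamma)\cap S=\varnothing$.

Since $X$ is cut out by quadrics, $X\cap P=\Gamma$ as schemes. Thus on the blowup of $\Gamma$ the system $|L'|$ is base point free and defines the projection from $P$. By \eqref{eq:degree} we have $L'^{\,n}=2(g-3)-2$.

Let $p\in X\setminus(\Gamma\cup J(\Gamma))$ and $\Pi=\langle P,p\rangle\cong\PP^3$. The quadrics through $X$ are spanned by those containing $P$ and one more quadric $Q_0$. On $\Pi$, each of the former is the product of the equation of $P$ and a linear form. Let $M\subset\Pi$ be the common zero set of these forms. It contains the fiber of the projection through $p$, and $M\cap Q_0\subset X$. By Lemma~\ref{lem:small}(ii), it suffices to show that $M=\{p\}$.

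Suppose $M$ contains a line $m$ through $p$. Every such line meets $P$, and $p\notin J(\Gamma)$, so no such line lies on $Q_0$. In particular $M\ne\Pi$, because a quadric surface contains a line through each of its points. Choose a plane $\Pi'\subset\Pi$ with $\Pi'\cap M=m$. On $\Pi'$ the quadrics through $X$ cut out the pencil spanned by $Q_0\cap\Pi'$ and $(P\cap\Pi')\cup m$. Neither $m$ nor the line $P\cap\Pi'$ lies on $Q_0$. This contradicts Lemma~\ref{lem:secant}.
\end{proof}

\begin{prop}\label{prop:model}
If $g\ne5$, then $(X,S)$ has a model of genus $4$.
\end{prop}

\begin{proof}
If $g$ is odd, apply Lemma~\ref{lem:conic} once. Then apply Lemma~\ref{lem:line} until the genus is $4$.
\end{proof}

\section{Birational involutions and charts on Mukai manifolds}\label{sec:inv}

In this section $X$ is rational.

\subsection*{Intersections of a quadric and a cubic}
We use the classical involution attached to a line on such an intersection.

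\begin{proof}[Proof of Theorem~\ref{thm:mukai} for $g\ne5$]
Let $(Y,U)$ be a model of genus $4$, see Proposition~\ref{prop:model}. Thus $Y=Q\cap F\subset\PP^{n+2}$, where $Q$ is a quadric and $F$ is a cubic. Let $Y^\circ\subset Y$ be as in Lemma~\ref{lem:big}.

For $s\in S$ put $D_s=(U\cap\TT_sQ)\setminus\TT_sY$. If $z\in D_s$, then the line $\langle s,z\rangle$ lies on $Q$ and is transversal to $F$ at $s$. So $F$ cuts out on this line a divisor
\[
s+z+\iota_s(z),\qquad \iota_s(z)\ne s.
\]
The resulting morphism $\iota_s\colon D_s\to Y$ is injective, since $\iota_s(z)$ determines the line, and hence $z$. Therefore $\iota_s^{-1}(Y\setminus Y^\circ)$ has dimension at most $n-2$.

By \ref{sit:mukai}(i) and Lemma~\ref{lem:small}(i), a general line $\ell\subset X$ lies in $U$ and misses both $\TT_sY$ and $\iota_s^{-1}(Y\setminus Y^\circ)$, for all $s\in S$. As $\TT_sY$ is a hyperplane in $\TT_sQ$, the line $\ell$ is not contained in $\TT_sQ$. So it meets $\TT_sQ$ in a single point $z_s\in D_s$, and
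\begin{equation}\label{eq:good}
\iota_s(z_s)\in Y^\circ.
\end{equation}

Let $\hat Y\to Y$ be the blowup of $\ell$, and let $\pi\colon\hat Y\to\PP^n$ be the projection from $\ell$. The blowup of $\PP^{n+2}$ along $\ell$ is a $\PP^2$-bundle over $\PP^n$ whose fibers are the planes through $\ell$. Since $Q$ and $F$ are smooth and transversal along $\ell$, the variety $\hat Y$ is the intersection of their proper transforms. These have relative degrees $1$ and $2$.

Consider the plane $\langle\ell,s\rangle$. It is not contained in $Q$, because $\ell\not\subset\TT_sQ$. The proper transform of $Q$ cuts out on it the line $\langle s,z_s\rangle$. The proper transform of $F$ cuts out on this line the reduced divisor $s+\iota_s(z_s)$. Hence $\pi$ is an \'etale double cover over a neighborhood $V$ of $\pi(S)$.

Let $\tau$ be the covering involution of $\pi^{-1}(V)$. The point $\tau(s)$ lies over $\iota_s(z_s)$. By \eqref{eq:good}, $\tau(S)$ is contained in the blowup of $Y^\circ$ along $\ell\cap Y^\circ$. By Lemma~\ref{lem:blowup}, there is a chart $\Omega\subset\pi^{-1}(V)$ containing $\tau(S)$. Then $\tau(\Omega)\cap(U\setminus\ell)$ is a chart on $X$ containing $S$.
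\end{proof}

\subsection*{Intersections of three quadrics}
Let $g=5$, so that $X\subset\PP^{n+3}$ is the base locus of a net of quadrics $\mathscr N\cong\PP^2$. Let $X^\circ\subset X$ be as in Lemma~\ref{lem:big}. We use the quadric bundle associated with a line on $X$, cf.~\cite{Bea77}.

\begin{sit}\label{sit:bundle}
Let $\Sigma$ be the union of the singular loci of the members of $\mathscr N$. It is closed and disjoint from the smooth complete intersection $X$, so $\dim\Sigma\le2$. For $s\in S$ let $\Sigma_s$ be the cone over $\Sigma$ with vertex $s$. No component of $\Sigma_s$ lies on $X$, so $\dim(X\cap\Sigma_s)\le2\le n-2$. Thus a general line $\ell$ lies in $X^\circ$ and misses $\Sigma_s$ and $\TT_sX$ for all $s\in S$. Put
\[
\mathscr Q=\{(Q,\Pi)\mid Q\in\mathscr N,\ \Pi\text{ is a plane with }\ell\subset\Pi\subset Q\}.
\]
Every $Q\in\mathscr N$ is smooth along $\ell$. Hence the spaces $\ell^{\perp}/\ell$, taken with respect to $Q$, form a vector bundle $\mathscr E$ of rank $n$ on $\mathscr N$, and $\mathscr Q\subset\PP(\mathscr E)$ is a family of quadrics.

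Let $p\in X\setminus J(\ell)$. On the plane $\langle\ell,p\rangle$ the quadrics of the net are products of the equation of $\ell$ and linear forms, and these forms cut out exactly $p$. So a unique member of $\mathscr N$ contains this plane. We get an open embedding $X\setminus J(\ell)\hookrightarrow\mathscr Q$. Its image consists of the pairs for which the residual linear forms have a single common zero, lying off $\ell$, and the inverse map takes this zero. Note that $S\cap J(\ell)=\varnothing$.

Each $s\in S$ is a smooth point of its fiber of $\mathscr Q\to\mathscr N$, that is, it is not in the kernel of the quadratic form on $\ell^\perp/\ell$. Otherwise $\langle\ell,s\rangle$ would contain a singular point of the corresponding quadric, and $\ell$ would meet $\Sigma_s$. So $s$ lies on a unique component of its fiber. We denote by $F_s(\ell)\subset X$ the closure of the part of this component lying in $X\setminus J(\ell)$. It has dimension $n-2$.
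\end{sit}

\begin{claim}\label{claim:moves}
For a general line $\ell$ and every $s\in S$, the variety $F_s(\ell)$ meets $X^\circ$.
\end{claim}

\begin{proof}
Otherwise, for some $s$ and a dense set of lines $\ell$, the variety $F_s(\ell)$ is one and the same component $F$ of $X\setminus X^\circ$. It is disjoint from $\ell$, and the projection from $\ell$ maps it birationally onto a component of a quadric. Hence $\deg F\le2$. For $n\ge5$ this is impossible, since by the Lefschetz theorem $\deg F$ is divisible by $8$. So $n=4$, and $F$ is a plane or a quadric surface. Put $\Lambda=\langle F\rangle$.

Let $\ell$ be one of these lines, and let $Q$ be the quadric over which $s$ lies. For every $p\in\ell$ the hyperplane $\TT_pQ$ contains both $\Lambda$ and $\TT_pX$. Such points $p$ are dense in $X$. By generic smoothness, the projection of $X$ from $\Lambda$ is not dominant. So a general subspace $\Lambda'\supset\Lambda$ of dimension $\dim\Lambda+1$ meets $X$ only inside $\Lambda$. We show that this is impossible.

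Suppose $F$ is a plane. On $\Lambda'\cong\PP^3$, three generators of $\mathscr N$ are products of the equation of $\Lambda$ and linear forms. These forms have a common zero $f$. It lies on $X$, hence on $\Lambda$. Then all three restricted quadrics are singular at $f$, so $\Lambda'\subset\TT_fX\cong\PP^4$. The pairs $(f,\Lambda')$ with this property form a variety of dimension $2+1=3$. But $\Lambda'$ is a general point of $\PP^4$, a contradiction.

Suppose $F$ is a quadric surface. By \ref{sit:mukai}(ii) we have $\Lambda\not\subset X$. So we can choose generators $Q_1,Q_2,Q_3$ of $\mathscr N$ with $Q_1,Q_2\supset\Lambda$ and $Q_3\cap\Lambda=F$. On $\Lambda'\cong\PP^4$, the residual linear forms of $Q_1$ and $Q_2$ and the quadric $Q_3$ vanish simultaneously on a curve. This curve lies on $X$, hence on $F$. For each of its points $f$ we have $\Lambda'\subset\TT_fQ_1\cap\TT_fQ_2\cong\PP^5$. The pairs $(f,\Lambda')$ with this property again form a variety of dimension $3$. But a general $\Lambda'\in\PP^3$ occurs in infinitely many pairs, a contradiction.
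\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mukai} for $g=5$]
Choose $\ell$ as in \ref{sit:bundle} and Claim~\ref{claim:moves}. Trivialize $\mathscr E$ over an affine open set $V\subset\mathscr N$ containing the image of $S$. After shrinking $V$, the family $\mathscr Q$ is given over $V$ by quadratic forms $q_t$ on $\CC^n$, where $t\in V$.

Take general vectors $w_1,w_2\in\CC^n$, and shrink $V$ around the image of $S$ so that $q_t(w_1)q_t(w_2)\ne0$ on $V$. The orthogonal reflections in $w_1$ and $w_2$ define involutions $r_1,r_2$ of $\mathscr Q|_V$.

If a quadric has rank at least $3$, a general reflection sends a given smooth point to a general point of the quadric. If it has rank $2$, a general reflection sends a given smooth point to a general point of the other hyperplane. In both cases $r_2r_1(s)$ is a general point of the component of the fiber through $s$. By Claim~\ref{claim:moves},
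\[
r_2r_1(S)\subset X^\circ\setminus J(\ell).
\]
So $r_2r_1(S)$ lies in a chart $\Omega\subset\mathscr Q|_V$. Then $r_1r_2(\Omega)\cap(X\setminus J(\ell))$ is a chart on $X$ containing $S$.
\end{proof}

\end{document}
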